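\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{observation}[equation]{Observation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Brh}{\mathrm{Br}^{\mathrm{h}}}
\newcommand{\Brt}{\widetilde{\mathrm{Br}}}
\newcommand{\Pic}{\mathrm{Pic}}
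\newcommand{\Pice}{\mathrm{Pic}^{\mathrm{eq}}}
\newcommand{\Picg}{\mathrm{Pic}^{\mathrm{gen}}}
\newcommand{\Tye}{\mathrm{Typ}^{\mathrm{eq}}}
\newcommand{\Tyg}{\mathrm{Typ}^{\mathrm{gen}}}
\newcommand{\Pe}{\mathcal{P}^{\mathrm{eq}}}
\newcommand{\Pg}{\mathcal{P}^{\mathrm{gen}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gmm}{\mathbb{G}_m^{-}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\uO}{\underline{\mathcal{O}}}
\newcommand{\uR}{\underline{R}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sch}{\mathrm{Sch}^{C_2\text{-}\mathrm{aff}}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hyp}{Hyp}
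\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\typ}{typ}

\title{Involutive Brauer groups and equivariant gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burghardt, Riggenbach and Yang used Poincar\'e $\infty$-categories to extend the involutive Brauer group of Parimala--Srinivas to schemes with ramified involutions. We give a short proof of their theorem. We define the groups as fiber products of ordinary abelian groups, read off the kernel of the forgetful map from one short exact sequence of \'etale sheaves, and obtain the comparison with Parimala--Srinivas from the hyperbolic form on a twisted vector bundle. The argument also shows that, when $2$ is invertible, the involutive Brauer group of any involution consists of ordinary Azumaya algebras with involution.
\end{abstract}

\tableofcontents

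\section{Introduction}

\subsection{Motivation}

The Brauer group of a quasicompact scheme $X$ embeds in $\Br'(X)=\HH^2(X;\Gm)_{\mathrm{tors}}$: an Azumaya algebra is sent to its gerbe of trivializations. If $X$ carries an involution $\lambda$, one would like a similar theory for Azumaya algebras with an involution extending $\lambda$. Parimala and Srinivas \cite{PS} built one when $2$ is invertible and $\lambda$ is either the identity or the deck transformation of an \'etale double cover. The general case is the main theorem of Burghardt, Riggenbach and Yang \cite[Theorem 1.1.1]{BRY}, and our purpose is to give a simpler proof of it.

Write $\Sch$ for the category of schemes with involution in which each orbit is contained in an affine open subscheme. For $(X,\lambda)\in\Sch$, the functions and the invariant functions form a sheaf of Green functors $\uO$ on $X/C_2$. Let
\[
\Picg(X,\lambda)\subseteq \Pic\bigl(\Mod_{\uO}(\Sp^{C_2})\bigr)
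\]
be the group of those invertible $\uO$-modules in genuine $C_2$-spectra whose underlying complex on $X$ lies in degree zero (Definition~\ref{def:picgen}).

\begin{theorem}[Burghardt--Riggenbach--Yang]\label{thm:main}
On the quasicompact quasiseparated objects of $\Sch$ there are a contravariant functor $\Br'(-,-)$ to abelian groups and a subfunctor $\Br(-,-)\subseteq\Br'(-,-)$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item (Theorem~\ref{thm:tame}) Wherever the involutive Brauer group of Parimala--Srinivas is defined, it is naturally isomorphic to $\Br(X,\lambda)$.
\item (Corollary~\ref{cor:kernel}) There are natural maps $\Br(X,\lambda)\to\Br(X)$ and $\Br'(X,\lambda)\to\Br'(X)$. They have the same kernel, namely the cokernel of a norm map
\[
N\colon\Pic(X)\to\Picg(X,\lambda).
\]
\item (Corollary~\ref{cor:kernel}) If $\Br(X)=\Br'(X)$, then $\Br(X,\lambda)=\Br'(X,\lambda)$.
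\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BRY}, part (2) is phrased by reference to a fiber sequence of spectra whose fiber is the Picard spectrum of $\Mod_{\uO}(\Sp^{C_2})$. We have written out what this says about the groups in the theorem. Norms are divided out in passing from a fiber to a kernel, and the degree condition appears because $\Br'(X,\lambda)$ is only a subgroup of their Poincar\'e Brauer group. After the proof is complete, we check in Proposition~\ref{prop:BRY} that our functors and maps, and hence our kernels, are isomorphic to theirs. This includes characteristic $2$.
\end{remark}

\subsection{Finer results}

The proof in \cite{BRY} starts from invertible Poincar\'e $\infty$-categories. It requires a theory of Poincar\'e rings, a symmetric monoidal functor to Poincar\'e $\infty$-categories built from parametrized operads, Morita theory and descent for modules over such categories, and the compact generation theorems of To\"en and Antieau--Gepner. Part (1) is then deduced with the help of the cohomological theorems of \cite{PS}. We use none of these. Two observations take their place.

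The first concerns where to localize. An algebra with involution need not be trivial locally on $X/C_2$. It is trivial locally on the quotient stack $\XX=[X/C_2]$, because after pulling back to $X\sqcup X$ an involution merely identifies one algebra with the opposite of another. Its hermitian trivializations therefore form a gerbe on $\XX$, banded by the sheaf $\Gmm$ of units of norm one. Let $\Brh(X,\lambda)$ denote ordinary Azumaya algebras with $\lambda$-involution, modulo the endomorphism algebras of hermitian vector bundles. This is the definition of \cite{PS} with the hypotheses on $(X,\lambda)$ removed.

\begin{theorem}[Theorems~\ref{thm:gerbe} and~\ref{thm:tame}]
For every scheme with involution, $\Brh(X,\lambda)$ is naturally isomorphic to the preimage of $\Br(X)$ under $\HH^2(\XX;\Gmm)\to\HH^2(X;\Gm)$. In the setting of Theorem~\ref{thm:main}, if $2$ is invertible on $X$ then $\Br(X,\lambda)\cong\Brh(X,\lambda)$, with no restriction on the ramification of $\lambda$.
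\end{theorem}

The second observation is that forgetting from genuine invertible modules to equivariant line bundles does not change automorphism groups. A genuine invertible module is thus an equivariant line bundle together with a lift of its local isomorphism class, or \emph{type}. Making the same modification to $\HH^2(\XX;\Gmm)$ gives a group
\[
\Brt(X,\lambda)=\HH^2(\XX;\Gmm)\times_{\Tye(X,\lambda)}\Tyg(X,\lambda),
\]
and the groups of Theorem~\ref{thm:main} are the preimages in it of $\Br(X)$ and $\Br'(X)$. The groups of types never have to be computed.

\subsection{Outline}

In \S\ref{sec:gerbes} we classify Azumaya algebras with involution by gerbes. In \S\ref{sec:picard} we compare genuine invertible modules with equivariant line bundles; Lemma~\ref{lem:genuine} is the only step of the proof which involves spectra. Theorem~\ref{thm:main} is proved in \S\ref{subsec:def} and \S\ref{subsec:PS}. The comparison with \cite{BRY} in \S\ref{subsec:BRY} necessarily quotes that paper, but nothing else depends on it.

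\subsection{Related work}

The statement of Theorem~\ref{thm:main}, the role of $\Mod_{\uO}(\Sp^{C_2})$ in it, and the topology of Notation~\ref{ntn:topology} are taken from \cite{BRY}. That paper has further results, on ring spectra and on derived Azumaya algebras with genuine involution, which we do not reprove.

The closest antecedent of our method is the work of First and Williams \cite{FW}. They point out that every involution is of the second kind relative to $X\to[X/C_2]$, introduce types as sections of a sheaf on $X/C_2$, and prove Saltman's theorem for locally ringed topoi. They also suggest that types should help to extend \cite{PS} to ramified involutions. Their later examples \cite{FW2} show how badly local triviality on $X/C_2$ can fail; these are the obstacle to a classical approach discussed in \cite[\S6.1]{BRY}.

For trivial and for unramified involutions, embeddings of the involutive Brauer group into \'etale cohomology are due to Parimala and Srinivas \cite{PS}. Fr\"ohlich and Wall \cite{FrW} study an equivariant Brauer group for rings with arbitrary involution. Producing an involution by adding a module to its dual goes back to the proof of Saltman's theorem by Knus, Parimala and Srinivas \cite{KPS}. The gerbe of trivializations is Giraud's \cite{Gir}, and recovering an Azumaya algebra from a twisted vector bundle is standard; see for example \cite{Lie}.

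\subsection{Conventions}

Cohomology is \'etale, and $\Pic(X)$ is the classical Picard group. Vector bundles and Azumaya algebras are ordinary ones, of finite and nowhere vanishing rank. We view $\Br(X)$ as a subgroup of $\HH^2(X;\Gm)$; it is torsion if $X$ is quasicompact.

An object $(X,\lambda)$ of $\Sch$ has a quotient $p\colon X\to Y$. The map $p$ is integral, $\OO_Y=(p_*\OO_X)^{C_2}$, and the formation of the quotient commutes with flat base change on $Y$ \cite[Exp.~V, \S1]{SGA1}. For $U\to Y$ \'etale we put $X_U=X\times_YU$. We call $(X,\lambda)$ \emph{tame} if the trace $1+\lambda\colon p_*\OO_X\to\OO_Y$ is surjective. This holds if $2$ is invertible, and also if $p$ is a $C_2$-torsor.

\section{Azumaya algebras with involution and equivariant gerbes}\label{sec:gerbes}

In this section $(X,\lambda)$ is any scheme with involution. We first set up the exact sequence which governs $\HH^2(\XX;\Gmm)$, and then determine which classes in this group come from Azumaya algebras with involution.

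\subsection{The norm sequence}

We work with a concrete site for the \'etale topos of $[X/C_2]$, so that no facts about algebraic stacks are needed.

\begin{notation}\label{ntn:site}
Let $\XX$ be the site of $C_2$-equivariant \'etale maps $W\to X$, with the jointly surjective families as coverings. The involution of $W$ is again written $\lambda$. An \'etale map $f\colon U\to X$ gives an object $C_2\times U$ of $\XX$: the scheme $U\sqcup U$ with the swap action, mapping to $X$ by $(f,\lambda f)$.

Every object $W$ is covered by the action map $C_2\times W\to W$. The functor $U\mapsto C_2\times U$ identifies $X_{\et}$ with the site of objects over $C_2\times X$. A sheaf or stack $F$ on $\XX$ therefore has a restriction to $X_{\et}$, given by $F|_X(U)=F(C_2\times U)$.

On sheaves, restriction has the right adjoint $\pi_*$ given by $(\pi_*F)(W)=F(W)$. This functor is exact on abelian sheaves, because $(\pi_*F)|_X=F\times\lambda^*F$. Hence $\HH^i(\XX;\pi_*F)=\HH^i(X;F)$.
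\end{notation}

\begin{construction}
Define sheaves on $\XX$ by
\[
\Gm(W)=\{a\in\OO(W)^\times : \lambda(a)=a\},\qquad
\Gmm(W)=\{a\in\OO(W)^\times : a\lambda(a)=1\}.
\]
The norm $N(a)=a\lambda(a)$ gives a sequence
\[
1\to\Gmm\to\pi_*\Gm\xrightarrow{N}\Gm\to1.
\]
Over $C_2\times U$ its maps are $a\mapsto(a,a^{-1})$ and $(a,b)\mapsto ab$, for $a,b\in\OO(U)^\times$. So the sequence is exact, $\Gmm|_X=\Gm$, and the first map is the unit of the adjunction above. The group $\HH^1(\XX;\Gm)$ is the group $\Pice(X,\lambda)$ of $C_2$-equivariant line bundles on $X$. We obtain an exact sequence
\begin{equation}\label{eq:norm}
\Pic(X)\xrightarrow{N}\Pice(X,\lambda)\xrightarrow{\partial}\HH^2(\XX;\Gmm)\xrightarrow{\alpha\mapsto\alpha|_X}\HH^2(X;\Gm),
\end{equation}
natural in $(X,\lambda)$, in which $N(L)=L\otimes\lambda^*L$.
\end{construction}

\subsection{The gerbe of hermitian trivializations}

\begin{recollection}[{\cite[IV.2.2, IV.3.4, V.4]{Gir}}]\label{rec:gerbes}
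A gerbe is a stack in groupoids which locally has objects, any two of which are locally isomorphic. We use the following facts.
\begin{enumerate}[label=(\alph*)]
\item\label{it:equiv} A morphism of gerbes which is bijective on automorphism groups is an equivalence.
\item\label{it:class} For an abelian sheaf $F$, the group $\HH^2(F)$ classifies gerbes banded by $F$, compatibly with pullback. The class of a gerbe vanishes if and only if the gerbe has a global object.
\item\label{it:push} If a morphism from an $F$-gerbe to an $F'$-gerbe acts on automorphisms through $f\colon F\to F'$, then $f_*$ takes the class of the first to the class of the second.
\item\label{it:azumaya} The class in $\HH^2(X;\Gm)$ of an Azumaya algebra $A$ is that of the gerbe of pairs $(V,\varphi)$, where $V$ is a vector bundle and $\varphi\colon\End(V)\xrightarrow{\sim}A$. Here $\Gm$ acts on $V$ by scalars.
\end{enumerate}
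\end{recollection}

\begin{definition}\label{def:brh}
A \emph{$\lambda$-involution} on an Azumaya algebra $A$ is an isomorphism of $\OO_X$-algebras $\sigma\colon\lambda^*A\to A^{\op}$ with $\sigma\circ\lambda^*\sigma=\id$. A \emph{hermitian bundle} is a vector bundle $E$ with a perfect pairing $h\colon\lambda^*E\otimes E\to\OO_X$ such that $\lambda^*h$ is $h$ composed with the swap of the factors. The rule $h(ax,y)=h(x,\sigma_h(a)y)$ defines the adjoint $\lambda$-involution $\sigma_h$ on $\End(E)$. This construction commutes with tensor products.

Call two Azumaya algebras with $\lambda$-involution $(A,\sigma)$ and $(B,\tau)$ \emph{equivalent} if
\[
(A,\sigma)\otimes(\End(E),\sigma_h)\cong(B,\tau)\otimes(\End(E'),\sigma_{h'})
\]
for some hermitian bundles $(E,h)$ and $(E',h')$. The equivalence classes form a commutative monoid $\Brh(X,\lambda)$ under tensor product.
\end{definition}

When $2$ is invertible and $\lambda$ is trivial or a deck transformation, this is the definition of the involutive Brauer group in \cite{PS}. Note that forms take values in $\OO_X$, and that for $\lambda=\id$ they are symmetric.

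\begin{example}\label{ex:hyp}
For a vector bundle $V$, the bundle $\Hyp(V)=V\oplus\lambda^*V^\vee$ is hermitian: it pairs with $\lambda^*\Hyp(V)=\lambda^*V\oplus V^\vee$ by $h((x,\xi),(y,\eta))=\xi(y)+\eta(x)$. An isomorphism $g\colon V\to V'$ induces the isometry $g\oplus\lambda^*(g^\vee)^{-1}$. In particular a scalar $a$ induces $a\oplus\lambda(a)^{-1}$, which is again the scalar $a$ if $a\lambda(a)=1$.
\end{example}

\begin{observation}\label{obs:split}
By \'etale descent, hermitian bundles and Azumaya algebras with $\lambda$-involution form stacks on $\XX$. On $C_2\times U=U\sqcup U$, a hermitian bundle consists of two vector bundles on $U$ and an identification of the second with the dual of the first. An algebra with $\lambda$-involution consists of two algebras and an identification of the second with the opposite of the first. Restriction to the first copy of $U$ is therefore an equivalence onto the groupoid of vector bundles, respectively of Azumaya algebras, on $U$. These equivalences commute with $\End$.
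\end{observation}

\begin{construction}\label{cons:delta}
Let $(A,\sigma)$ be an Azumaya algebra with $\lambda$-involution on $X$. Let $\GG(A,\sigma)$ be the stack on $\XX$ whose objects over $W$ are the triples $(E,h,\varphi)$, where $(E,h)$ is a hermitian bundle on $W$ and
\[
\varphi\colon(\End(E),\sigma_h)\xrightarrow{\sim}(A,\sigma)|_W .
\]
Morphisms are isometries compatible with $\varphi$. By Observation~\ref{obs:split}, $\GG(A,\sigma)|_X$ is the gerbe of Recollection~\ref{rec:gerbes}\ref{it:azumaya}. Since $C_2\times X$ covers $X$, the stack $\GG(A,\sigma)$ is itself a gerbe.

An automorphism of $E$ compatible with $\varphi$ is a scalar $a$, and it preserves $h$ exactly when $a\lambda(a)=1$. So $\GG(A,\sigma)$ is banded by $\Gmm$, and we get a class
\[
\delta(A,\sigma)\in\HH^2(\XX;\Gmm)\qquad\text{with}\qquad\delta(A,\sigma)|_X=[A].
\]
Triples can be pulled back along any equivariant map of schemes, so $\delta$ is natural in $(X,\lambda)$.
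\end{construction}

\begin{theorem}\label{thm:gerbe}
The monoid $\Brh(X,\lambda)$ is a group, and $\delta$ induces a natural isomorphism
\[
\Brh(X,\lambda)\xrightarrow{\sim}\{\alpha\in\HH^2(\XX;\Gmm) : \alpha|_X\in\Br(X)\}.
\]
\end{theorem}

\begin{proof}
\emph{The map is well defined.} Tensor product of triples is a morphism
\[
\GG(A,\sigma)\times\GG(B,\tau)\to\GG(A\otimes B,\sigma\otimes\tau)
\]
which acts on automorphisms through the multiplication of $\Gmm$. So $\delta$ is additive, by Recollection~\ref{rec:gerbes}\ref{it:push}. By Recollection~\ref{rec:gerbes}\ref{it:class},
\begin{equation}\label{eq:zero}
\delta(A,\sigma)=0\iff(A,\sigma)\cong(\End(E),\sigma_h)\text{ for a hermitian bundle $(E,h)$ on $X$.}
\end{equation}
Thus $\delta$ induces a homomorphism on $\Brh(X,\lambda)$. It lands in the stated subgroup because $\delta(A,\sigma)|_X=[A]$.

\emph{Surjectivity.} Let $\GG$ be a $\Gmm$-gerbe on $\XX$ whose class $\alpha$ satisfies $\alpha|_X\in\Br(X)$. Then $\GG|_X$ is equivalent to the gerbe of pairs $(V,\varphi)$ attached to some Azumaya algebra. Forgetting $\varphi$ gives a morphism from $\GG|_X$ to the stack of vector bundles on $X_{\et}$, under which $\Gm$ acts by scalars.

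Let $x\in\GG(W)$. Its pullback along $C_2\times W\to W$ is an object of $\GG|_X(W)$, and so determines a vector bundle $V_x$ on $W$. This bundle is functorial in $x$ and compatible with pullback in $W$, and an automorphism $a\in\Gmm(W)$ of $x$ acts on it as the scalar $a$. Put $(E_x,h_x)=\Hyp(V_x)$. By Example~\ref{ex:hyp}, $a$ acts on $E_x$ as the scalar $a$ too, and hence acts trivially on $\End(E_x)$.

Consequently, for $x,y\in\GG(W)$, all local isomorphisms $x\cong y$ induce the same local isomorphism of endomorphism algebras. These glue to an isomorphism
\[
c_{yx}\colon(\End(E_x),\sigma_{h_x})\xrightarrow{\sim}(\End(E_y),\sigma_{h_y})
\]
over $W$. The $c_{yx}$ are compatible with pullback and satisfy $c_{zy}c_{yx}=c_{zx}$. As $\GG$ has objects over a covering of $X$, descent yields an Azumaya algebra with $\lambda$-involution $(A,\sigma)$ on $X$, together with isomorphisms $\varphi_x\colon(\End(E_x),\sigma_{h_x})\to(A,\sigma)|_W$ which are compatible with pullback and satisfy $\varphi_yc_{yx}=\varphi_x$. Now $x\mapsto(E_x,h_x,\varphi_x)$ is a morphism $\GG\to\GG(A,\sigma)$ inducing the identity of $\Gmm$. Therefore $\delta(A,\sigma)=\alpha$.

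\emph{Injectivity.} We omit the involutions from the notation. Suppose that $\delta(A)=\delta(B)$. By surjectivity there is a $C$ with $\delta(C)=-\delta(A)$. By \eqref{eq:zero}, both $C\otimes A$ and $C\otimes B$ are endomorphism algebras of hermitian bundles. The isomorphism $A\otimes(C\otimes B)\cong B\otimes(C\otimes A)$ then shows that $A$ and $B$ are equivalent.
\end{proof}

\section{Genuine and equivariant Picard groups}\label{sec:picard}

The sequence \eqref{eq:norm} already has the shape required by Theorem~\ref{thm:main}(2), but with equivariant line bundles in place of genuine invertible modules. In this section we show that the difference between the two is local on the quotient.

\subsection{Invertible modules over the structure Green functor}

\begin{notation}\label{ntn:topology}
The \emph{$C_2$-\'etale topology} on $\Sch$ has as coverings the families $\{X_{U_i}\to X\}$, where $\{U_i\to Y\}$ is an \'etale covering of the quotient. Every object is covered by affine ones. Since the quotient of $X_U$ is $U$, sheaves and sheafification for this topology restrict along $U\mapsto X_U$ to the usual notions on $Y_{\et}$. The topology is coarser than that of Notation~\ref{ntn:site}, in that $C_2\times X\to X$ need not be a covering.

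Write $\Pe(X,\lambda)$ for the groupoid of equivariant line bundles on $X$. This is a stack for the $C_2$-\'etale topology.
\end{notation}

\begin{construction}
Let $R$ be a commutative ring with involution $\lambda$, and let $S=R^{C_2}$. The rings $S$ and $R$, with the inclusion as restriction and $1+\lambda$ as transfer, form a commutative Green functor $\uR$. Its Eilenberg--Mac Lane spectrum, also written $\uR$, is a commutative algebra in the $\infty$-category $\Sp^{C_2}$ of genuine $C_2$-spectra, functorially in $R$. Passing to underlying spectra with $C_2$-action is a symmetric monoidal functor
\begin{equation}\label{eq:forget}
(-)^e\colon\Mod_{\uR}(\Sp^{C_2})\to\Mod_R(\Sp^{BC_2}).
\end{equation}
The discrete objects of the target are the $R$-modules with a semilinear involution.

Let $\Pg(\Spec R,\lambda)$ be the space of invertible $\uR$-modules $M$ for which $M^e$ lies in degree zero. Such an $M^e$ is an invertible $R$-module, so \eqref{eq:forget} restricts to a natural symmetric monoidal map $u\colon\Pg\to\Pe$ on the affine objects of $\Sch$.
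\end{construction}

\begin{recollection}[{Flat descent; \cite[Corollary 3.21, Proposition 3.22, Corollary 3.33]{Mat}}]\label{rec:descent}
Let $S\to S'$ be a faithfully flat and finitely presented map of commutative rings. Let $F\colon\Mod_S(\Sp)\to\mathcal C$ be a colimit-preserving symmetric monoidal functor to a presentably symmetric monoidal stable $\infty$-category. Then $\mathcal C$ is the limit of the cosimplicial $\infty$-category $\Mod_{F(S')^{\otimes(\bullet+1)}}(\mathcal C)$.
\end{recollection}

\begin{lemma}\label{lem:genuine}
The following hold on the affine objects of $\Sch$.
\begin{enumerate}[label=(\arabic*)]
\item\label{it:aut} The map $u$ is an equivalence on automorphism spaces. In particular, $\Pg$ takes values in ordinary groupoids.
\item\label{it:stack} The functor $\Pg$ is a stack for the $C_2$-\'etale topology.
\item\label{it:tame} The map $u$ is an equivalence on tame objects.
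\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:aut} Tensoring with an invertible object identifies the automorphisms of the unit with the automorphisms of that object, so it suffices to treat the unit. The endomorphism spectrum of $\uR$ is $\uR^{C_2}$, which is the discrete ring $S$. The functor \eqref{eq:forget} identifies it with the ring of equivariant $R$-linear endomorphisms of $R$.

\ref{it:stack} The functor $R\mapsto\Mod_{\uR}(\Sp^{C_2})$ preserves finite products, so it suffices to consider a single faithfully flat \'etale map $S\to S'$. Inflation $\Sp\to\Sp^{C_2}$ is a symmetric monoidal left adjoint of $(-)^{C_2}$. Hence $\uR$ is an algebra over the inflation of $S$, and there is a colimit-preserving symmetric monoidal functor
\[
\uR\otimes_S-\colon\Mod_S(\Sp)\to\Mod_{\uR}(\Sp^{C_2}).
\]
A flat $S$-algebra $S''$ is a filtered colimit of finite free $S$-modules. So $\uR\otimes_SS''$ is discrete, with fixed points $S''$ and underlying ring $R\otimes_SS''$. By flatness $(R\otimes_SS'')^{C_2}=S''$, and thus the natural map $\uR\otimes_SS''\to\underline{R\otimes_SS''}$ is an equivalence.

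Apply this to the tensor powers of $S'$. Recollection~\ref{rec:descent} then says that $\Mod_{\uR}(\Sp^{C_2})$ satisfies descent along $R\to R\otimes_SS'$. Passing to invertible objects commutes with limits, and the condition on $M^e$ can be checked after faithfully flat base change.

\ref{it:tame} The symmetric monoidal functor $\Sp^{C_2}\to\Sp^{BC_2}$ has a fully faithful right adjoint, and hence so does \eqref{eq:forget}. To see that \eqref{eq:forget} is an equivalence, it is enough to show that $M^e=0$ implies $M=0$. Choose $r\in R$ with $\tr(r)=1$. For $x\in\pi_nM^{C_2}$, Frobenius reciprocity gives $x=\tr(r)x=\tr(r\res(x))=0$.
\end{proof}

\begin{definition}\label{def:picgen}
By Lemma~\ref{lem:genuine}\ref{it:stack}, $\Pg$ extends uniquely to a stack on $\Sch$, and $u$ extends with it. Explicitly, let $\Mod_{\uO}(\Sp^{C_2})$ be the limit of the $\infty$-categories $\Mod_{\uR}(\Sp^{C_2})$, where $\Spec R$ runs through the preimages of the affine opens of $Y$. Then $\Pg(X,\lambda)$ is the groupoid of invertible objects of this limit whose underlying complex lies in degree zero. We write $\Picg(X,\lambda)$ for its group of isomorphism classes.
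\end{definition}

Parts \ref{it:aut} and \ref{it:tame} of Lemma~\ref{lem:genuine} are local, so they hold on all of $\Sch$.

\subsection{Types}

\begin{definition}
Let $\Tyg$ and $\Tye$ be the $C_2$-\'etale sheafifications of the presheaves of abelian groups $\Picg$ and $\Pice$ on $\Sch$. We write $\typ$ for both sheafification maps, and $u\colon\Tyg\to\Tye$ for the map induced by $u$.
\end{definition}

\begin{proposition}\label{prop:square}
For every $(X,\lambda)\in\Sch$, the following square of abelian groups is cartesian.
\[
\begin{tikzcd}
\Picg(X,\lambda)\ar[r,"\typ"]\ar[d,"u"'] & \Tyg(X,\lambda)\ar[d,"u"]\\
\Pice(X,\lambda)\ar[r,"\typ"] & \Tye(X,\lambda)
\end{tikzcd}
\]
\end{proposition}

\begin{proof}
Fix $s\in\Tyg(X,\lambda)$. Let $\Pg_s$ be the stack on $Y_{\et}$ whose objects over $U$ are the objects of $\Pg(X_U,\lambda)$ of type $s|_{X_U}$, and define $\Pe_{u(s)}$ in the same way. By the definition of sheafification, each of these stacks locally has objects, any two of which are locally isomorphic. So $u\colon\Pg_s\to\Pe_{u(s)}$ is a morphism of gerbes. It is an equivalence by Lemma~\ref{lem:genuine}\ref{it:aut} and Recollection~\ref{rec:gerbes}\ref{it:equiv}. On isomorphism classes of global objects, this says that $u$ maps $\typ^{-1}(s)$ bijectively onto $\typ^{-1}(u(s))$.
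\end{proof}

Classes of gerbes have types as well.

\begin{lemma}\label{lem:type}
There is a natural homomorphism $t\colon\HH^2(\XX;\Gmm)\to\Tye(X,\lambda)$ with $t\circ\partial=\typ$.
\end{lemma}

\begin{proof}
Higher direct images of abelian \'etale sheaves along an integral morphism vanish \cite[Exp.~VIII, Corollaire 5.6]{SGA4}. So $\mathrm R^ip_*\Gm=0$ for $i>0$, which means that the two outer terms of \eqref{eq:norm} have zero $C_2$-\'etale sheafification. Sheafification is exact, so $\partial$ identifies $\Tye$ with the sheafification of $(X,\lambda)\mapsto\HH^2(\XX;\Gmm)$. Take $t$ to be the sheafification map.
\end{proof}

\section{The involutive Brauer group and comparisons with earlier constructions}

We now define the two functors and prove Theorem~\ref{thm:main}. We then check that they agree with the functors of \cite{BRY}.

\subsection{The two groups and their common kernel}\label{subsec:def}

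\begin{definition}\label{def:main}
For $(X,\lambda)\in\Sch$, let
\[
\Brt(X,\lambda)=\{(\alpha,s)\in\HH^2(\XX;\Gmm)\times\Tyg(X,\lambda) : t(\alpha)=u(s)\},
\]
and define $\theta\colon\Brt(X,\lambda)\to\HH^2(X;\Gm)$ by $\theta(\alpha,s)=\alpha|_X$. For $X$ quasicompact, put
\[
\Br(X,\lambda)=\theta^{-1}(\Br(X))\ \subseteq\ \Br'(X,\lambda)=\theta^{-1}(\Br'(X)).
\]
Every ingredient is natural in $(X,\lambda)$. So these groups are contravariant functors, and $\theta$ and the inclusion are natural transformations.
\end{definition}

\begin{construction}
Use Proposition~\ref{prop:square} to write elements of $\Picg(X,\lambda)$ as pairs $(L,s)$, where $L\in\Pice(X,\lambda)$ and $\typ(L)=u(s)$. Define
\begin{align*}
N&\colon\Pic(X)\to\Picg(X,\lambda), & K&\mapsto(NK,0),\\
\partial&\colon\Picg(X,\lambda)\to\Brt(X,\lambda), & (L,s)&\mapsto(\partial L,s).
\end{align*}
Both make sense by Lemma~\ref{lem:type}, since $\typ(NK)=t(\partial NK)=0$ and $t(\partial L)=\typ(L)=u(s)$.
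\end{construction}

\begin{proposition}\label{prop:exact}
The natural sequence
\[
\Pic(X)\xrightarrow{N}\Picg(X,\lambda)\xrightarrow{\partial}\Brt(X,\lambda)\xrightarrow{\theta}\HH^2(X;\Gm)
\]
is exact.
\end{proposition}

\begin{proof}
By \eqref{eq:norm}, the pair $(\partial L,s)$ vanishes if and only if $s=0$ and $L=NK$ for some $K$. This is exactness at $\Picg(X,\lambda)$. The same sequence shows that $\theta\partial=0$, and that if $\theta(\alpha,s)=0$ then $\alpha=\partial L$ for some $L\in\Pice(X,\lambda)$. In the latter case $\typ(L)=t(\alpha)=u(s)$, so $(L,s)$ is an element of $\Picg(X,\lambda)$ which maps to $(\alpha,s)$.
\end{proof}

\begin{corollary}\label{cor:kernel}
Let $X$ be quasicompact. The maps $\Br(X,\lambda)\to\Br(X)$ and $\Br'(X,\lambda)\to\Br'(X)$ induced by $\theta$ both have kernel $\Picg(X,\lambda)/N\Pic(X)$. If $\Br(X)=\Br'(X)$, then $\Br(X,\lambda)=\Br'(X,\lambda)$.
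\end{corollary}

\begin{proof}
Both groups are preimages of subgroups under $\theta$. So both kernels equal $\ker\theta$, which Proposition~\ref{prop:exact} computes, and equal subgroups have equal preimages.
\end{proof}

\begin{remark}\label{rmk:torsion}
We have followed the introduction of \cite{BRY} in taking $\Br'(X)$ to be the torsion in $\HH^2(X;\Gm)$. In \cite[Definition 7.2.2]{BRY} the same symbol stands for all of $\HH^2(X;\Gm)$. With that convention $\Br'(X,\lambda)=\Brt(X,\lambda)$, and Theorem~\ref{thm:main} holds with the same proof.
\end{remark}

\subsection{Comparison with Parimala--Srinivas}\label{subsec:PS}

\begin{theorem}\label{thm:tame}
Let $(X,\lambda)\in\Sch$ be quasicompact and tame. Then there are natural isomorphisms
\[
\Brt(X,\lambda)\cong\HH^2(\XX;\Gmm)\qquad\text{and}\qquad\Br(X,\lambda)\cong\Brh(X,\lambda),
\]
compatible with the maps to $\HH^2(X;\Gm)$. In particular, $\Br(X,\lambda)$ is the group of Parimala--Srinivas whenever the latter is defined.
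\end{theorem}

\begin{proof}
Every $X_U$ is tame, so $u\colon\Picg(X_U,\lambda)\to\Pice(X_U,\lambda)$ is bijective for all $U\in Y_{\et}$ by Lemma~\ref{lem:genuine}\ref{it:tame}. Hence $u\colon\Tyg(X,\lambda)\to\Tye(X,\lambda)$ is bijective, and so is the projection $\Brt(X,\lambda)\to\HH^2(\XX;\Gmm)$. This projection carries $\Br(X,\lambda)$ onto the classes $\alpha$ with $\alpha|_X\in\Br(X)$, and these form $\Brh(X,\lambda)$ by Theorem~\ref{thm:gerbe}. The involutions treated in \cite{PS} are tame, and for them $\Brh(X,\lambda)$ is by definition the group constructed there.
\end{proof}

Together with Corollary~\ref{cor:kernel}, this completes the proof of Theorem~\ref{thm:main}.

\begin{example}
The cohomology groups appearing in \cite{PS} are special cases of $\HH^2(\XX;\Gmm)$. If $p$ is a $C_2$-torsor, then $\XX\simeq Y_{\et}$ and $\Gmm$ is the norm-one torus of $X/Y$.

Suppose instead that $\lambda=\id$ and that $2$ is invertible. Sheaves on $\XX$ are then \'etale sheaves on $X$ with a $C_2$-action, and $\Gmm$ is $\Gm$ with the action by inversion. Its $C_2$-cohomology sheaves in degrees $0,1,2$ are $\mu_2,0,\mu_2$. The Grothendieck spectral sequence gives an exact sequence
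\[
0\to\HH^2(X;\mu_2)\to\HH^2(\XX;\Gmm)\xrightarrow{t}\HH^0(X;\mu_2).
\]
If $L_\varepsilon$ denotes $\OO_X$ with the involution $\varepsilon\in\mu_2(X)$, then $\varepsilon\mapsto\partial L_\varepsilon$ is a section of $t$. Thus $\Brt(X,\id)\cong\HH^0(X;\mu_2)\times\HH^2(X;\mu_2)$, naturally in $X$.
\end{example}

\subsection{Comparison with Burghardt--Riggenbach--Yang}\label{subsec:BRY}

This subsection plays no part in the proof of Theorem~\ref{thm:main}. It shows that the simpler construction has not changed the functors. Schemes are now quasicompact and quasiseparated, and all spectra are replaced by their connective covers.

\begin{recollection}\label{rec:BRY}
Let $\mathfrak{br}^{\mathrm p}$ be the Poincar\'e Brauer spectrum of \cite{BRY}, and let $\mathfrak{br}$ be the derived Brauer spectrum. The degree map $\mathfrak{br}(X)\to\RG(X;\ZZ)[1]$ has fiber $\RG(X;\Gm)[2]$. Write $(-)^{\mathrm h(-\lambda)}$ for the fiber of the transfer $(-)\to(-)^{\mathrm hC_2}$. We quote the following from \cite{BRY}.
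\begin{enumerate}[label=(\alph*)]
\item\label{it:fiber} The functor $\mathfrak{br}^{\mathrm p}$ is a $C_2$-\'etale sheaf. The fiber of $\mathfrak{br}^{\mathrm p}(X,\lambda)\to\mathfrak{br}(X)$ is the Picard spectrum of $\Mod_{\uO}(\Sp^{C_2})$ (Theorem 1.2.1 and \S6.2).
\item\label{it:g} The cohomological involutive Brauer group is defined to be the kernel of $\pi_0g$, where $g$ is a composite
\[
\mathfrak{br}^{\mathrm p}(X,\lambda)\to\mathfrak{br}(X)^{\mathrm h(-\lambda)}\to(\RG(X;\ZZ)[1])^{\mathrm h(-\lambda)}.
\]
The second map is induced by the degree. The first lies over $\mathfrak{br}(X)$ and is given on fibers by $M\mapsto M^e$. The involutive Brauer group is the preimage of $\Br(X)$ in this kernel (Construction 7.2.1, Definition 7.2.2 and the proof of Theorem 7.1.6).
\item\label{it:pi1} The map $\pi_1g$ is surjective (Theorem 1.2.2).
\end{enumerate}
\end{recollection}

\begin{proposition}\label{prop:BRY}
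There is a natural isomorphism $\ker(\pi_0g)\cong\Brt(X,\lambda)$ over $\HH^2(X;\Gm)$. Consequently, with either convention of Remark~\ref{rmk:torsion}, the functors of Definition~\ref{def:main} are isomorphic to those of \cite{BRY}, compatibly with the forgetful maps.
\end{proposition}

\begin{proof}
Let $\mathfrak f$ be the fiber of $g$, so that $\pi_0\mathfrak f=\ker(\pi_0g)$ by \ref{it:pi1}. Put $\mathfrak b=\RG(X;\Gm)[2]$ and $\mathfrak e=\mathfrak b^{\mathrm h(-\lambda)}=\RG(\XX;\Gmm)[2]$. All three are $C_2$-\'etale sheaves in $(X,\lambda)$. By \ref{it:fiber} and \ref{it:g}, passing to the fibers of the degree maps gives a map $\mathfrak f\to\mathfrak e$ over $\mathfrak b$, which on fibers over $0\in\mathfrak b$ is $u\colon\Pg\to\Pe$.

As in Lemma~\ref{lem:type}, the presheaves $\pi_0\mathfrak b$ and $\pi_1\mathfrak b$ sheafify to zero. So $\pi_0\mathfrak f$ and $\pi_0\mathfrak e$ sheafify to $\Tyg$ and $\Tye$, and we obtain a map of sheaves
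\[
\mathfrak f\to\mathfrak e\times_{\Tye}\Tyg
\]
over $\mathfrak b$. On fibers over $0$ it is the map $\Pg\to\Pe\times_{\Tye}\Tyg$, which is an equivalence by Lemma~\ref{lem:genuine}\ref{it:aut} and Proposition~\ref{prop:square}. Every point of $\mathfrak b$ is locally equivalent to $0$. By descent the map is an equivalence on every fiber, and so is an equivalence. Since $\Tye$ and $\Tyg$ are discrete, taking $\pi_0$ of its value on $(X,\lambda)$ gives $\pi_0\mathfrak f\cong\Brt(X,\lambda)$.
\end{proof}

\begin{remark}
The factor $\Tyg$ cannot be dropped from Definition~\ref{def:main}. For an algebraically closed field $k$ of characteristic $2$ with the trivial involution, $\HH^2(\XX;\Gmm)=\mu_2(k)$ is trivial, whereas $\Br'(k,\id)\cong\ZZ$ by \cite[Example 7.2.7]{BRY}.
\end{remark}

\end{document}
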